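\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\A{{\mathbb A}}
\newcommand\B{{\mathbb B}}
\newcommand\cM{{\mathcal M}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\cL{{\mathcal L}}
\newcommand\dimtrg{\mathop{\rm dim.trg}\nolimits}
\newcommand\dist{\mathop{\rm dist}\nolimits}
\newcommand\Spa{\mathop{\rm Spa}\nolimits}
\newcommand\Spd{\mathop{\rm Spd}\nolimits}
\newcommand\qed{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\title{Noether normalization for perfectoid spaces and non-archimedean
Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

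Let $K$ be a field which is complete for a non-trivial non-archimedean
absolute value, and let $A \to B$ be a continuous homomorphism of commutative
Banach $K$-algebras. For a point $x$ of the Berkovich spectrum $\cM(B)$ we
write $\cH(x)$ for its completed residue field and $s$ for its image in
$\cM(A)$. We say that $B$ is {\em of countable type} over $A$ if it has a dense
countably generated $A$-subalgebra.

Given a subfield $k$ and a tuple $a$ in a complete algebraically closed field
$\Omega$, let $k\{a\}$ be the closure in $\Omega$ of the algebraic closure of
$k(a)$. An extension $L/k$ of real-valued fields has {\em topological degree}
$\leq n$ if $L \subseteq k\{t_1,\dots,t_n\}$ for some $\Omega \supseteq L$ and
some $t_i \in \Omega$. Following Scholze \cite{S}, \S 21, we let
$\dimtrg(B/A)$ be the least $n$ such that all the extensions $\cH(x)/\cH(s)$
have topological degree $\leq n$. Finiteness of $\dimtrg$ is the standard
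substitute for finite type in perfectoid geometry. It is the hypothesis under
which $Rf_!$ is constructed in \cite{S}, and it appears in the descent theorem
for solid quasi-coherent sheaves in \cite{AM}.

This definition is pointwise: the $t_i$ depend on $x$, and need not even lie
in $\cH(x)$. The problem of Noether normalization is to replace them by global
functions. Let us call $f = (f_1,\dots,f_n) \in B^n$ {\em normalizing} if
$$ \cH(x) \subseteq \cH(s)\{f(x)\} \quad \mbox{for all } x \in \cM(B). $$
For strictly affinoid algebras over $K$ such tuples are provided by Tate's
normalization theorem (\cite{BGR}, 6.1.2), and this carries over to their
completed perfections (compare \cite{DG}, Theorem 6.20). The classical proof
works with a relation among finitely many generators. In general there may be
no such relations. One also cannot simply choose the $f_i$ one at a time by
counting degrees, since topological degree is not additive in towers in
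residue characteristic $p$ (\cite{MR}, \cite{KT}, \cite{T}).

We prove that normalization is nevertheless possible.

\begin{thm} \label{main}
Let $B$ be of countable type over $A$, with $\dimtrg(B/A) \leq n$. Assume that
\begin{enumerate}
\item[(a)] $B$ is perfectoid, or
\item[(b)] $K$ is not locally compact and $\dimtrg(A/K) < \infty$.
\end{enumerate}
Then the normalizing tuples form a dense $G_\delta$ subset of $B^n$.
Equivalently, for $f$ in a dense $G_\delta$ subset of $B^n$, all geometric
fibers of $f: \cM(B) \to \A^{n,\rm an}_A$ are profinite sets of rational
points.
\end{thm}
In (a) there is no condition on $A$ or $K$. Taking $K = \F_p(\!(\varpi)\!)$, we
see that it applies to all maps of countable type and finite $\dimtrg$ between
affinoid perfectoid spaces of characteristic $p$.

In residue characteristic $p$ the theorem can be expressed in terms of
diamonds. Choose compatible rings of integral elements $A^+$ and $B^+$
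containing $K^\circ$. Put $X = \Spd(B,B^+)$ and $Y = \Spd(A,A^+)$, and let
$\B^n_Y$ be the closed unit ball over $Y$.

\begin{cor} \label{qpe}
Let $B$ be perfectoid and of countable type over $A$. Then
$\dimtrg(B/A) \leq n$ if and only if $X \to Y$ factors through a
quasi-pro-\'etale map $X \to \B^n_Y$.
\end{cor}

The two conditions in this corollary are contrasted by Ansch\"utz, Bosco,
Le Bras, Rodr\'iguez Camargo and Scholze in their work on analytic de Rham
stacks (\cite{ABLRS}, \S 1.2). They call a separable $\Q_p$-algebra {\em
quasi-finite dimensional} if it is quasi-pro-\'etale over a finite-dimensional
affine space. They point out that a condition on the transcendence degrees of
the residue fields would suffice for descent, but that their proof of
hyperdescent needs this stronger property. To our knowledge it was open
whether the two conditions differ. Corollary \ref{qpe} settles this for the
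rings on which their arc-stacks are defined: {\em a separable perfectoid
$\Q_p$-algebra is quasi-finite dimensional if and only if it has finite
$\dimtrg$ over $\Q_p$}. By Theorem \ref{main}(b), an arbitrary separable Banach
$\Q_p$-algebra of finite $\dimtrg$ becomes quasi-finite dimensional after base
change to the completed maximal unramified extension of $\Q_p$.

\medskip

With $2n+1$ functions one obtains an embedding.

\begin{thm} \label{embedding}
Suppose that $K$ is not locally compact, that $B$ is of countable type over
$K$, and that $\dimtrg(B/K) \leq n$. Then for $f$ in a dense $G_\delta$ subset
of $B^{2n+1}$, every continuous $K$-homomorphism from $B$ to a complete valued
extension of $K$ is determined by its value on $f$. In residue characteristic
$p$, it follows that $\Spd(B,B^+)$ is isomorphic to an intersection of
quasicompact open subsets of $\B^{2n+1}_K$.
\end{thm}

Over $\Q_p$ the perfectoid hypothesis cannot be dropped from Theorem
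\ref{main}. In section \ref{examples} we construct a separable Banach
$\Q_p$-algebra with $\dimtrg = 1$ which has no normalizing element. We do not
decide whether a non-perfectoid algebra of finite $\dimtrg$ is always
quasi-finite dimensional over $\Q_p$ itself. That is a weaker requirement,
since it allows more than $n$ functions and passage to the uniform completion.

Theorems \ref{main} and \ref{embedding} are analogues of Hurewicz's theorem
on maps from an $n$-dimensional compact metric space to ${\mathbb R}^n$ with
zero-dimensional fibers, and of the Menger--N\"obeling embedding theorem. The
use of Baire's theorem is borrowed from that theory (see \cite{HW}, Chapter V).
It reduces the problem to finding a small perturbation of a given tuple which
works at all points at once. In section \ref{roots_section} we do this with a
version of Nagata's substitution (\cite{N}, \S 14) in which the exponents are
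negative powers of $p$. In section \ref{generic_section} we use generic
polynomials and an interpolation argument.

\section{From residue fields to profinite fibers}

We use freely that $\cM(B)$ is a compact Hausdorff space, and that the
spectral radius of $b \in B$ is $\max_x |b(x)|$ (\cite{B}, Chapter 1). The
closure of an algebraically closed subfield of $\Omega$ is algebraically
closed. Hence $k\{a\}$ is the smallest closed algebraically closed subfield
containing $k$ and $a$, and it does not change if $k$ is replaced by a dense
subfield.

A geometric point of $\A^{n,\rm an}_A$ consists of a continuous
$K$-homomorphism from $A$ to a complete algebraically closed field $C$, and a
tuple $c \in C^n$. The fiber of $f \in B^n$ over this point is the spectrum of
$$ R = (B \widehat\otimes_A C)/\overline{(f_1 - c_1, \dots, f_n - c_n)}. $$

\begin{lem} \label{fibers}
For $f \in B^n$, conditions (1) and (2) below are equivalent.
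\begin{enumerate}
\item[(1)] The tuple $f$ is normalizing.
\item[(2)] For every geometric point, $\cM(R)$ is profinite and all its points
have residue field $C$.
\end{enumerate}
If $K$ has residue characteristic $p$ and $f \in (B^+)^n$, a third equivalent
condition is:
\begin{enumerate}
\item[(3)] The map $f: X \to \B^n_Y$ is quasi-pro-\'etale.
\end{enumerate}
\end{lem}

\noindent{\em Proof.} Assume (1), and let $y \in \cM(R)$ lie over $x$. In a
completed algebraic closure of $\cH(y)$ we have
$\cH(x) \subseteq \cH(s)\{c\} \subseteq C$, so $\cH(y) = C$. Thus each
$b \in R$ defines a function $\cM(R) \to C$. It is continuous, because
$y \mapsto |b(y) - a|$ is continuous for every $a \in C$. These functions
separate points, so $\cM(R)$ is totally disconnected. This proves (2).
Conversely, (2) gives (1) if we take $C = \cH(s)\{f(x)\}$ and $c = f(x)$. The
same choice shows that (3) implies (1), since a pro-\'etale space over
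$\Spa(C,\cO_C)$ has all residue fields equal to $C$.

Now assume (2), and put $S = \cM(R)$. By Kaplansky's theorem \cite{K}, a unital
$C$-algebra of continuous functions $S \to C$ which separates points is dense
in $C^0(S,C)$. So the uniform completion of $R$ is $C^0(S,C)$. The only ring of
integral elements in it containing $\cO_C$ is $C^0(S,\cO_C)$, since such a ring
is open and contains all idempotents. Hence the fiber of $X \to \B^n_Y$ over
$\Spa(C,\cO_C)$ is $\underline{S} \times \Spa(C,\cO_C)$, which is pro-\'etale
over $\Spa(C,\cO_C)$. A separated map of spatial diamonds with pro-\'etale
fibers over all points $\Spa(C,\cO_C)$ is quasi-pro-\'etale (\cite{S},
Proposition 13.6). This gives (3). \qed

\medskip

Any tuple can be moved into $(B^+)^n$ by multiplying it by an element of
$K^\times$. So Corollary \ref{qpe} follows from Theorem \ref{main} and Lemma
\ref{fibers}.

To measure how far $f \in B^n$ is from being normalizing, we put, for
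$g \in B$ and $\epsilon > 0$,
\begin{align*}
r_x(f,g) &= \dist\big(g(x), \, \cH(s)\{f(x)\}\big), \\
U(g,\epsilon) &= \{ f \in B^n ~|~ r_x(f,g) < \epsilon \mbox{ for all }
x \in \cM(B) \}.
\end{align*}
The next lemma holds for arbitrary $A \to B$.

\begin{lem} \label{open}
The set of pairs $(x,f)$ with $r_x(f,g) < \epsilon$ is open in
$\cM(B) \times B^n$. Consequently $U(g,\epsilon)$ is open in $B^n$.
\end{lem}

\noindent{\em Proof.} For $P \in A[T_1,\dots,T_n,W]$ write
$P(T,W+Z) = \sum_j P_j(T,W)Z^j$. By the Newton polygon, the inequality
\begin{equation} \label{eq:newton}
|P_0(f,g)(x)| < \max_{j \geq 1} |P_j(f,g)(x)| \, \epsilon^j
\end{equation}
holds if and only if the polynomial $P(f(x),W)$ is non-zero and has a root at
distance $< \epsilon$ from $g(x)$. As $P$ varies, the roots of the non-zero
polynomials $P(f(x),W)$ form a dense subset of $\cH(s)\{f(x)\}$. Hence
$r_x(f,g) < \epsilon$ if and only if (\ref{eq:newton}) holds for some $P$. Both
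sides of (\ref{eq:newton}) are continuous in $(x,f)$, which proves the first
assertion. The second follows because $\cM(B)$ is compact. \qed

\medskip

If $b_1,b_2,\dots$ generate a dense $A$-subalgebra of $B$, then the set of
normalizing tuples is
\begin{equation} \label{eq:Gdelta}
\bigcap_{j,m \geq 1} U(b_j, 1/m).
\end{equation}
It is therefore a $G_\delta$ set, and only its density remains to be proved.

\section{Perturbing by $p$-power roots} \label{roots_section}

In this section $B$ is perfectoid and $\dimtrg(B/A) \leq n$. We fix a real
number $\epsilon$ with $|p| < \epsilon < 1$; in characteristic $p$ we have
$|p| = 0$. Case (a) of Theorem \ref{main} will be deduced from the following
statement.

\begin{prop} \label{root_perturbation}
Let $f \in B^n$, let $g \in B^\circ$ have a compatible system of $p$-power
roots, and let $\lambda \in K$ satisfy $0 < |\lambda| \leq 1$. Then for every
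sufficiently large power $q$ of $p$, the tuple
$$ f' = \big(f_1 + \lambda g^{1/q}, \ f_2 + \lambda g^{1/q^2}, \ \dots, \
f_n + \lambda g^{1/q^n}\big) $$
belongs to $U(g,\epsilon)$.
\end{prop}

The proof compares two bounds. Any $n+1$ elements of $B$ satisfy, at each
point, an approximate relation of bounded degree. On the other hand, at a
point where $r_x(f',g) \geq \epsilon$, the tuple $(g,f)$ satisfies no such
relation of degree $< q$.

\subsection{Bounding the degrees of approximate relations}

For a polynomial $P$ in $T = (T_0,\dots,T_n)$, write
$P(T+Z) = \sum_I P_I(T) Z^I$, where $I = (I_0,\dots,I_n)$ runs over
multi-indices. Let $\eta > 0$, and suppose that the coefficients of $P$ and
the entries of a tuple $h$ lie in a valued field. We call $P$ an {\em
$\eta$-relation} for $h$ if
\begin{equation} \label{eq:relation}
|P(h)| < \max_{I \neq 0} |P_I(h)| \, \eta^{|I|}.
\end{equation}

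\begin{lem} \label{upper}
Let $h \in B^{n+1}$ and $\eta > 0$. There is an integer $D$ such that for
every $x \in \cM(B)$, the tuple $h(x)$ has an $\eta$-relation of degree
$\leq D$ with coefficients in $\cH(s)$.
\end{lem}

\noindent{\em Proof.} Fix $x$, and let $k_0$ be the fraction field of the image
of $A$ in $\cH(s)$. Choose $t_1,\dots,t_n$ with $\cH(x) \subseteq k_0\{t\}$.
There are elements $w_0,\dots,w_n$, algebraic over $k_0(t)$, with
$|w_i - h_i(x)| < \eta$. They are algebraically dependent over $k_0$. So there
is $P \in A[T]$ whose image in $k_0[T]$ is non-zero, hence non-constant, and
vanishes at $w$. Then
$$ P(h(x)) = - \sum_{I \neq 0} P_I(h(x)) \, (w - h(x))^I, $$
and $P_I(h(x)) \neq 0$ for some $I \neq 0$. Thus $P$ is an $\eta$-relation for
$h(x)$. The strict inequality (\ref{eq:relation}) persists in a neighborhood
of $x$. By compactness, finitely many polynomials suffice for all points. \qed

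\begin{lem} \label{lower}
Let $M \subseteq \Omega$ be complete algebraically closed extensions of $K$,
and let $q$ be a power of $p$. Let $u \in \Omega$ satisfy $|u| \leq 1$ and
$\dist(u^{q^n}, M) \geq \epsilon$. Let $c_1,\dots,c_n,\lambda \in M$ with
$0 < |\lambda| \leq 1$, and put $\eta = |\lambda|\epsilon$. Then
$$ h = \big(u^{q^n}, \ c_1 - \lambda u^{q^{n-1}}, \ \dots, \
c_n - \lambda u\big) $$
has no $\eta$-relation of degree $< q$ with coefficients in $M$.
\end{lem}

\noindent{\em Proof.} Put $\rho = \dist(u,M)$, so that $\rho \leq 1$. For
$a \in M$ with $|a| \leq 1$ we have
$$ \epsilon \leq |u^{q^n} - a^{q^n}| \leq \max(|u-a|^{q^n}, |p|). $$
Since $|p| < \epsilon$, it follows that $\rho^{q^n} \geq \epsilon$.

Give $\Omega[Z]$ the multiplicative norm
$\|\sum a_j Z^j\| = \max |a_j|\rho^j$. For $a \in M$ we have
$\|u + Z - a\| = |u - a|$. Factoring into linear terms, we get
\begin{equation} \label{eq:gauss}
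|Q(u)| = \|Q(u+Z)\| \quad \mbox{for every polynomial $Q$ over $M$}.
\end{equation}
For $0 \leq i \leq n$ put $\Delta_i = (u+Z)^{q^{n-i}} - u^{q^{n-i}}$. Then
$$ \|\Delta_i - Z^{q^{n-i}}\| \leq |p| < \epsilon \leq \|Z^{q^{n-i}}\|. $$
So $\Delta^I = \prod_i \Delta_i^{I_i}$ is the sum of $Z^{e(I)}$ and a
polynomial of strictly smaller norm, where $e(I) = \sum_i I_i q^{n-i}$.

Let $P \in M[T]$ have degree $< q$. The multi-indices $I$ with $P_I \neq 0$
have all entries $< q$, so the corresponding exponents $e(I)$ are distinct.
Regarding $P(h)$ as a polynomial in $u$ over $M$ and applying
(\ref{eq:gauss}), we find
\begin{align*}
|P(h)| &= \Big\| \sum_I P_I(h) \, (-\lambda)^{|I| - I_0} \Delta^I \Big\| \\
&= \max_I |P_I(h)| \, |\lambda|^{|I| - I_0} \rho^{e(I)}
\ \geq \ \max_I |P_I(h)| \, \eta^{|I|}.
\end{align*}
Hence (\ref{eq:relation}) fails. \qed

\subsection{Application to perfectoid algebras}

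\noindent{\em Proof of Proposition \ref{root_perturbation}.} Apply Lemma
\ref{upper} to $h = (g,f_1,\dots,f_n)$ and $\eta = |\lambda|\epsilon$. Neither
depends on $q$, so we may take $q > D$. Suppose that
$r_x(f',g) \geq \epsilon$ for some $x$. Put
$$ M = \cH(s)\{f'(x)\}, \qquad c_i = f'_i(x), \qquad u = g^{1/q^n}(x). $$
Then $h(x)$ is the tuple considered in Lemma \ref{lower}. So it has no
$\eta$-relation of degree $\leq D$ over $M$, contrary to the choice of $D$.
\qed

\medskip

\noindent{\em Proof of Theorem \ref{main}(a).} Recall from \cite{S}, \S 3 that
$B^\circ$ is bounded, that $B$ has a pseudo-uniformizer $\varpi$ with
compatible $p$-power roots, and that $\varpi$ can be chosen so that every class
in $B^\circ/\varpi$ has a representative with compatible $p$-power roots.
Hence each of our generators $b_j$ is a convergent Laurent series in $\varpi$
whose coefficients are elements of $B^\circ$ with compatible $p$-power roots.
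Let $\Sigma$ be the countable set consisting of $\varpi$, these coefficients,
and all their chosen roots.

For $g \in \Sigma$, the set $U(g,\epsilon)$ is open by Lemma \ref{open}. It is
dense by Proposition \ref{root_perturbation}, since $B^\circ$ is bounded and
$\lambda$ may be arbitrarily small. By Baire's theorem
$\bigcap_{g \in \Sigma} U(g,\epsilon)$ is dense.

We claim that every $f$ in this intersection is normalizing. Fix $x$ and put
$M = \cH(s)\{f(x)\}$. For $g \in \Sigma$ and $m \geq 0$ there is $a \in M$ with
$|g^{1/p^m}(x) - a| < \epsilon$. If $|u| \leq 1$ and $|u - v| \leq \epsilon$,
then $|u^p - v^p| \leq \epsilon|u-v|$. Using this $m$ times gives
$|g(x) - a^{p^m}| \leq \epsilon^{m+1}$. As $m$ is arbitrary, $g(x) \in M$. The
closed subfield $M$ therefore contains all $b_j(x)$, and so it contains
$\cH(x)$. \qed

\section{Perturbing by generic polynomials} \label{generic_section}

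We now prove case (b) of Theorem \ref{main} and Theorem \ref{embedding}. In
both proofs we consider a family of perturbations parametrized by a polydisc.
We show that the bad parameters form a closed set which misses the Gauss
point, and then specialize to a $K$-rational parameter. We write $\tilde{L}$
for the residue field of a valued field $L$.

\begin{lem} \label{rational_points}
If $K$ is not locally compact, then every neighborhood of the Gauss point of
the unit polydisc in $\A^{m,\rm an}_K$ contains a point of $(K^\circ)^m$.
\end{lem}

\noindent{\em Proof.} Let $\|\cdot\|$ be the Gauss norm. Given finitely many
non-zero polynomials $P_i$, we need $a \in (K^\circ)^m$ for which all the
ratios $|P_i(a)|/\|P_i\|$ are close to $1$. These ratios are at most $1$, so it
suffices to treat the product $P$ of the $P_i$. Let $d$ be its degree, and let
$0 < \theta < 1$. Either $\tilde{K}$ is infinite or $|K^\times|$ is dense in
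${\mathbb R}_{>0}$. In both cases $K^\circ$ contains a set $\Xi$ of $d+1$
elements at mutual distances $> \theta$. Lagrange interpolation gives
$\max_{a \in \Xi^m} |P(a)| \geq \theta^{md}\|P\|$. Now let $\theta$ tend to
$1$. \qed

\begin{lem} \label{abhyankar}
Let $k/K$ have topological degree $\leq e$. Let $L_1,\dots,L_m$ be extensions
of $k$ inside a valued field $\Omega$, each of topological degree $\leq n$.
Then the residue field of their compositum has transcendence degree
$\leq e + mn$ over $\tilde{K}$.
\end{lem}

\noindent{\em Proof.} Any two real-valued extensions of a real-valued field
embed over it into a common one. So after enlarging $\Omega$ we may assume
that it is complete and algebraically closed, with $k \subseteq K\{t\}$ and
$L_i \subseteq k\{t^{(i)}\}$ for an $e$-tuple $t$ and $n$-tuples $t^{(i)}$ in
$\Omega$. The compositum then lies in the closure of a field of transcendence
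degree $\leq e + mn$ over $K$. Passing to the closure does not change the
residue field, and lifts of algebraically independent residues are
algebraically independent. \qed

\medskip

The following proposition treats the Gauss point of the parameter space. No
independence between the parameters $d_{ij}$ and the field $L$ is assumed.

\begin{prop} \label{interpolation}
Let $K \subseteq k \subseteq L \subseteq \Omega$ be valued fields, with
$\Omega$ complete and algebraically closed. Suppose that $k/K$ and $L/k$ have
topological degrees $\leq e$ and $\leq n$, and let $N > e + n$. Let
$d_{ij} \in \Omega^\circ$, for $1 \leq i \leq n$ and $1 \leq j \leq N$, have
algebraically independent residues over $\tilde{K}$. For $f \in L^n$,
$g \in L$ and $\lambda \in K^\times$, put
$$ c_i = f_i + \lambda \sum_{j=1}^N d_{ij} \, g^j. $$
Then $g \in k\{d,c\}$.
\end{prop}

\noindent{\em Proof.} Let $M = k\{d,c\}$, and suppose that
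$r = \dist(g,M) > 0$. The polynomials
$$ \phi_i(W) = c_i - \lambda \sum_{j=1}^N d_{ij} W^j $$
have coefficients in $M$ and satisfy $\phi_i(g) = f_i$. Choose
$\mu \in K^\times$ with $|\mu| < r$. In the field $\Omega(Z_1,\dots,Z_N)$ with
its Gauss norm, put $g_0 = g$ and $g_l = g + \mu Z_l$ for $1 \leq l \leq N$.

For all $a \in M$ we have $|g_l - a| = |g - a|$. Since $M$ is algebraically
closed, there is an isometric $M$-isomorphism $M(g) \to M(g_l)$ sending $g$ to
$g_l$. (This is the perturbation of a primitive extension used in \cite{T},
\S 3.) It carries the subfield $k(g,f)$ of $L$ onto
$$ L_l = k\big(g_l, \phi_1(g_l), \dots, \phi_n(g_l)\big). $$
So each $L_l/k$ has topological degree $\leq n$. Let $F$ be the compositum of
$L_0,\dots,L_N$. By Lemma \ref{abhyankar}, the transcendence degree of
$\tilde{F}/\tilde{K}$ is at most $e + n(N+1)$.

On the other hand, $F$ contains $N+1$ distinct points $g_l$ together with the
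values of $\phi_i$ at these points. As $\phi_i$ has degree $\leq N$, Lagrange
interpolation shows that $F$ contains all the $d_{ij}$. It also contains
$Z_1,\dots,Z_N$. These $nN + N$ elements have algebraically independent
residues. Thus $nN + N \leq e + n(N+1)$, that is, $N \leq e + n$. This is a
contradiction. \qed

\medskip

\noindent{\em Proof of Theorem \ref{main}(b).} By (\ref{eq:Gdelta}), Lemma
\ref{open} and Baire's theorem, it is enough to show that $U(g,\epsilon)$ is
dense for all $g \in B$ and $\epsilon > 0$. Let $f \in B^n$ and
$\lambda \in K^\times$, and choose $N > \dimtrg(A/K) + n$. Take $nN$ variables
$D = (D_{ij})$. Consider the homomorphism
$A\langle D \rangle \to B\langle D \rangle$ and the tuple
$$ F_i = f_i + \lambda \sum_{j=1}^N D_{ij} \, g^j \in B\langle D \rangle. $$
By Lemma \ref{open}, the set of $y \in \cM(B\langle D \rangle)$ with
$r_y(F,g) \geq \epsilon$ is compact. Its image $\Gamma$ in $\A^{nN,\rm an}_K$
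is therefore closed.

Suppose that $y$ lies over the Gauss point, and let $x$ be its image in
$\cM(B)$. Proposition \ref{interpolation}, with $k = \cH(s)$, $L = \cH(x)$ and
$d = D(y)$, gives $r_y(F,g) = 0$. So $\Gamma$ misses the Gauss point. By Lemma
\ref{rational_points} it misses some $a \in (K^\circ)^{nN}$, and this means
that $F(a) \in U(g,\epsilon)$. Finally, $F(a) - f$ tends to $0$ with $\lambda$,
uniformly in $a$. \qed

\medskip

\noindent{\em Proof of Theorem \ref{embedding}.} For $b \in B$ put
$\delta b = b \otimes 1 - 1 \otimes b \in B \widehat\otimes_K B$. For
$g \in B$ and $\epsilon > 0$, let $\Theta$ be the compact subset of
$\cM(B \widehat\otimes_K B)$ on which $|\delta g| \geq \epsilon$. Let
$V(g,\epsilon)$ be the set of $f \in B^{2n+1}$ for which the $\delta f_i$ have
no common zero on $\Theta$. It is open, because $\Theta$ is compact.

To see that it is dense, take any $f$ and any $\lambda \in K^\times$. The
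functions $-\delta f_i/(\lambda \, \delta g)$ define a continuous map
$\Theta \to \A^{2n+1,\rm an}_K$ with closed image. By Lemma \ref{abhyankar},
the residue field of $\cH(y)$ has transcendence degree $\leq 2n$ over
$\tilde{K}$ for every $y \in \Theta$. So the image misses the Gauss point, and
hence it misses some $a \in (K^\circ)^{2n+1}$. Then
$(f_i + \lambda a_i g)_i$ lies in $V(g,\epsilon)$, and it is close to $f$ if
$\lambda$ is small.

By Baire's theorem, $\bigcap_{j,m} V(b_j,1/m)$ is a dense $G_\delta$ set. Let
$f$ belong to it. Two continuous homomorphisms from $B$ to the same field
define a point of $\cM(B \widehat\otimes_K B)$. If they agree on $f$, then all
$\delta b_j$ vanish at this point, so the homomorphisms are equal.

For the last assertion, rescale $f$ so that it defines a map
$X = \Spd(B,B^+) \to \B^{2n+1}_K$. We use two facts about small v-sheaves
(\cite{S}, Lemmas 12.5 and 12.11). A quasicompact and quasiseparated map which
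is bijective on all geometric points $\Spa(C,C^+)$ is an isomorphism; and a
quasicompact map which is surjective on underlying spaces is surjective. The
first fact, applied to the diagonal, shows that $X \to \B^{2n+1}_K$ is an
injection. The image of $|X|$ is quasicompact and stable under generization,
so it is the intersection of the quasicompact open sets $U_i$ containing it.
By the second fact the injection $X \to \varprojlim U_i$ is also surjective.
\qed

\section{Two counterexamples} \label{examples}

The countability hypothesis is needed. For an uncountable set $I$, let $B$ be
obtained by adjoining a unit to the completed direct sum of copies of
$zK\langle z \rangle$ indexed by $I$. Its spectrum consists of discs glued at
their origins, so $\dimtrg(B/K) = 1$. Every element of $B$ is constant on all
but countably many discs, so no finite tuple is normalizing. Over a perfectoid
field the same construction works with perfectoid discs.

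The second example shows what goes wrong over a locally compact field. There a
profinite family of curves can be so large that every function is constant on
one of them.

\begin{prop} \label{counterexample}
There is a separable Banach $\Q_p$-algebra $B$ with $\dimtrg(B/\Q_p) = 1$ such
that no $f \in B$ is normalizing.
\end{prop}

\noindent{\em Proof.} Let $E \subset \Q_p\langle z \rangle$ be the Banach
algebra of series $\sum c_j z^j$ for which the norm $\sup_j (j+1)|c_j|$ is
finite. Let $S$ be the unit ball of $E^2$. It is complete for the norm, and it
is a metrizable profinite group for the topology of coefficientwise
convergence. The words ``clopen'' and ``locally constant'' will refer to the
latter topology.

Let $\cL$ be the Banach algebra of maps $S \to E$ which are Lipschitz for the
norms, normed by the maximum of the supremum and the Lipschitz constant. It
contains the two projections $\tau_1,\tau_2$. It also contains the
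characteristic function $1_U$ of any clopen set $U$, since every open subgroup
of $S$ contains a norm ball. Let $J$ be the span of the functions $1_U z^j$,
where $U$ is clopen and disjoint from $\{\tau_2 = 0\}$. We define $B$ to be the
closed subalgebra of $\cL$ generated by $\tau_1$, $\tau_2$ and $J$. It is
separable.

\medskip

\noindent{\em Step 1: $\dimtrg(B/\Q_p) \leq 1$.} If $G,G' \in E$ have no terms
of degree $< m$, then $\|GG'\| \leq \frac{2}{m+1}\|G\|\|G'\|$. So the part of
$\tau_i$ in degrees $\geq m$ has spectral radius $\leq \frac{2}{m+1}$ in $\cL$.
The part in degrees $< m$ is a uniform limit of locally constant
$\Q_p[z]$-valued maps. Moreover the spectral radius of $F \in \cL$ is at most
its supremum $\sigma$, since $\|F^r\| \leq \|F\|\sigma^{r-1}$. Hence $\tau_i$
is a limit, for the spectral seminorm, of locally constant $\Q_p[z]$-valued
maps. For $\tau_2$ these maps can be taken in $J$.

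Let $x \in \cM(B)$. If $1_U(x) = 1$ for some $1_U \in J$, it follows that
$\cH(x)$ is topologically generated by $(1_U z)(x)$. Otherwise $J$ and
$\tau_2$ vanish at $x$, and $\cH(x)$ is topologically generated by
$\tau_1(x)$.

\medskip

\noindent{\em Step 2: no element is normalizing.} Each $v \in S$ defines a
point $x_v \in \cM(B)$, which sends $F$ to the Gauss norm of $F(v)$. Given
$f \in B$, it suffices to find $v$ such that $f(v) \in \Q_p$ and one coordinate
of $v$ is a non-zero scalar multiple of $z$. Indeed, the residue field of
$\cH(x_v)$ is then transcendental over $\F_p$, while that of
$\Q_p\{f(x_v)\}$ is not. This will also show that $\dimtrg(B/\Q_p) \neq 0$.

If $f(pz,0)$ is constant, we take $v = (pz,0)$. Otherwise the derivative of
this series has a non-zero value $p\kappa$ at some $a \in \Z_p$. Choose a
polynomial $P$ over $\Q_p$ and an element $F$ of $J[\tau_1,\tau_2]$ with
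$$ \|f - P(\tau_1,\tau_2) - F\| < |p\kappa|. $$
Note that $F(v_1,v_2) = 0$ when $\|v_2\|$ is small. Evaluating at $(pz,0)$ and
differentiating at $a$, we get $|\partial_1 P(pa,0) - \kappa| < |\kappa|$.
Consequently, on a small closed norm ball around $(pa,0)$, the maps
$v_1 \mapsto f(v_1,v_2) - \kappa v_1$ have a common Lipschitz constant
$< |\kappa|$. Put $c = f(pa,0)$. It lies in $\Q_p$, because this holds for the
generators of $B$. For $\mu \in \Q_p^\times$ small enough,
$$ v_1 \mapsto v_1 - \kappa^{-1}\big(f(v_1,\mu z) - c\big) $$
is a contraction of a closed ball around $pa$ into itself. Its fixed point
gives $v = (v_1,\mu z)$ with $f(v) = c$. \qed

\end{document}
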